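\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf A SHARP VAFA-WITTEN INEQUALITY}\\
{\Large\bf FOR THE FULL DIRAC SPECTRUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf ABSTRACT:} \ We obtain a sharp form of the Vafa-Witten inequality beyond the first eigenvalue. If a closed spin manifold has a $1$-Lipschitz map of degree $d$ to the round sphere, then certain Riesz means and the Poisson trace of any twisted Dirac operator are at least $|d|$ times those of the sphere, per unit of rank. We also give a sharp scalar version, involving the scalar curvature, and a version for maps to flat tori.

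\section{Introduction}

Index theory produces small eigenvalues of Dirac operators even when it produces no zero modes. The basic instance is a theorem of Vafa and Witten \cite{VW}, \cite{At}. Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n$, and let $E$ be a Hermitian vector bundle with a unitary connection. Let $D$ be the Dirac operator on $S\otimes E$, with eigenvalues $\lambda_j$ ordered by absolute value. Then
\begin{equation}\label{VW}
|\lambda_j|\ \le\ C\,j^{1/n},
\end{equation}
where $C$ depends on $g$, but not on $E$ or its connection. Gromov \cite{Gr} showed that such bounds are governed by Lipschitz maps of non-zero degree to spheres.

It is natural to ask for the optimal form of (\ref{VW}), with the unit sphere $S^n$ as the extremal case. Set
\[
\rho=\rk(S\otimes E)=2^{\lfloor n/2\rfloor}\rk E .
\]
For a trivial bundle over $S^n$, the eigenvalues are $\pm(\frac n2+k)$, $k\ge0$, each with multiplicity $\rho\binom{k+n-1}{k}$. A term by term comparison with this spectrum is impossible: on the unit circle the eigenvalues are $k+\theta$, $k\in\mathbb Z$, and $|\lambda_2|=1-\theta>\frac12$ when $0\le\theta<\frac12$. A sharp inequality must therefore involve averages.

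\medskip

For the first eigenvalue much is known. Explicit bounds were given by Baum \cite{Bau}. Herzlich \cite{He} proved that $|\lambda_1|\le\frac n2$ for all metrics on $S^n$ larger than the round one. Analogues on other symmetric spaces are in \cite{DM}, \cite{Go}. More recently, B\"ar \cite{Ba} proved that $|\lambda_1|\le \frac n2$ whenever $M$ has a $1$-Lipschitz map of non-zero degree to $S^n$. These results are closely tied to Llarull's theorem \cite{Ll} on scalar curvature. As far as we know, no sharp inequality of this kind for the rest of the spectrum was available.

\medskip

We give one here, in all dimensions. Define
\begin{equation}\label{R}
R(x)=\sum_{i=0}^n(-1)^i\binom ni(x-i)_+^{n+4}
=\frac{(n+4)!}{24}\int_{[0,1]^n}(x-u_1-\dots-u_n)_+^4\,du .
\end{equation}
The sum of $R(\Lambda-|\lambda_j|)$ over $j$ is thus a Riesz mean of order $4$, averaged over the threshold.

\begin{theorem}\label{main}
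Let $f:M\to S^n$ be a smooth $1$-Lipschitz map of degree $d$. Then for every $E$ and every real $\Lambda$,
\begin{equation}\label{riesz}
\sum_j R(\Lambda-|\lambda_j|)\ \ge\ 2\rho\,|d|\,\Big(\Lambda-\frac n2\Big)_+^{n+4},
\end{equation}
and for every $s>0$,
\begin{equation}\label{poisson}
\Tr e^{-s|D|}\ \ge\ \frac{2\rho\,|d|}{(2\sinh\frac s2)^n}.
\end{equation}
Both are equalities for the trivial bundle over $S^n$ with $f$ the identity. If $n\ge2$ and $M$ is connected, equality holds in (\ref{poisson}) for some $s$ if and only if $f$ is an isometry and $E$ is flat.
\end{theorem}

Let ${\cal N}(\Lambda)$ be the number of $j$ with $|\lambda_j|<\Lambda$. Since $R(x)\le\frac{(n+4)!}{24}x_+^4$, the inequality (\ref{riesz}) gives
\begin{equation}\label{count}
{\cal N}(\Lambda)\ \ge\ \binom{n+4}{4}^{-1}\frac{2\rho\,|d|}{n!}\,\frac{(\Lambda-\frac n2)^{n+4}}{\Lambda^4},
\qquad \Lambda>\frac n2 .
\end{equation}
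This contains the bound $|\lambda_1|\le\frac n2$, as well as (\ref{VW}) with an explicit constant. On the sphere, ${\cal N}(\Lambda)\sim 2\rho\Lambda^n/n!$. So for large $j$ the resulting bound on $|\lambda_j|$ is optimal up to the factor $\binom{n+4}4^{1/n}$, which tends to $1$ as $n\to\infty$.

There is also a scalar inequality. We write $\Delta\ge0$ for the Laplacian on functions and $\Sc$ for the scalar curvature.

\begin{theorem}\label{scalar}
Let $n\ge2$ and let $f$ be as in Theorem \ref{main}. Assume that $P=\Delta+\frac14(\Sc-n+1)$ is non-negative. Then for every $s>0$,
\begin{equation}\label{sc}
\Tr e^{-s\sqrt P}\ \ge\ |d|\,\frac{2\cosh\frac s2}{(2\sinh\frac s2)^n},
\end{equation}
with equality for the identity map of $S^n$.
\end{theorem}

As $s\to\infty$, (\ref{sc}) recovers Llarull's bound $\min\Sc\le n(n-1)$ for $1$-Lipschitz maps of non-zero degree. As $s\to0$, it reduces to $\vol M\ge|d|\vol S^n$. The same method applies to flat targets.

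\begin{theorem}\label{torus}
Let $f:M\to T$ be a smooth $1$-Lipschitz map of degree $d$ to a flat $n$-torus, and let $\hat M\to M$ be the pull-back of the covering $\mathbb R^n\to T$. Let $k_t$ be the pointwise trace of the heat kernel of $D^2$ on $\hat M$, regarded as a function on $M$. Then for every $t>0$,
\begin{equation}\label{tor}
\int_Mk_t\ \ge\ \rho\,|d|\,\frac{\vol T}{(4\pi t)^{n/2}} .
\end{equation}
\end{theorem}

We shall reach Theorem \ref{main} in two steps.

\bigskip
{\bf Step 1.} For an operator $H+V_1+\dots+V_N$ with suitable symmetries and $\|V_i\|\le1$, bound the supertrace by a trace which involves only $H$, with no loss in the constant.

\bigskip
{\bf Step 2.} Construct such an operator on the cone over $M$, so that the supertrace computes the degree of $f$ and the spectrum of $H$ is determined by that of $D$.

\bigskip
$\bullet$ Step 1 occupies sections 2 and 3. For exponential test functions it could be deduced from H\"older's inequality, as in the estimates of Getzler and Szenes \cite{GS}. But exponentials do not control individual eigenvalues, and (\ref{count}) needs test functions which vanish for large arguments. The main new point is a sharp bound for the higher derivatives of a trace function (Lemma 1). Related bounds, with unspecified constants, occur in the theory of higher order spectral shift \cite{PSS}.

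\bigskip
$\bullet$ Step 2 is carried out in section 4. It combines Witten's deformation \cite{W} with the separation of variables on a cone used by Chou \cite{Ch}. The theorems are deduced in section 5.

\bigskip
{\bf Remark} \ We do not determine the best constant in (\ref{VW}) for an individual eigenvalue with $j>1$, and we do not claim that the order $4$ in (\ref{R}) is the lowest possible. For $f$ the identity, (\ref{tor}) is a periodic form, without electric potential, of the paramagnetic inequality proposed in \cite{HSS}. With a general potential that inequality is false \cite{AS}.

\section{Proof of Step 1}

Let $H$ be a self-adjoint operator which is bounded below and has compact resolvent. Let $V_1,\dots,V_N$ be self-adjoint with $\|V_i\|\le1$. Let $\Gamma,\gamma_1,\dots,\gamma_N$ be self-adjoint involutions which commute with $H$ and satisfy
\begin{equation}\label{sym}
\Gamma V_i=V_i\Gamma,\qquad \gamma_i\Gamma=-\Gamma\gamma_i,\qquad
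\gamma_iV_i=-V_i\gamma_i,\qquad \gamma_iV_j=V_j\gamma_i\quad(i\ne j).
\end{equation}
Fix $L\in\mathbb R$, and set
\[
G(x)=(L-x)_+^{N+3},\qquad \delta G(x)=G(x-1)-G(x+1).
\]
The assertion of Step 1 is that
\begin{equation}\label{step1}
\big|\Tr\,\Gamma\, G(H+V_1+\dots+V_N)\big|\ \le\ 2^{-N}\,\Tr\,(\delta^NG)(H).
\end{equation}
Only finitely many eigenvalues contribute to either side.

\bigskip
$\bullet$ We may work with matrices. Indeed, let $\Pi_m$ be the spectral projection of $H$ for $(-\infty,m]$. It commutes with $\Gamma$ and the $\gamma_i$, so the compressions of all the operators to its range satisfy the same hypotheses. The right side of (\ref{step1}) is unchanged for large $m$. The union of the ranges of the $\Pi_m$ is a core for $H+\sum V_i$. Hence, on each eigenspace of $\Gamma$, the eigenvalues of the compression of $H+\sum V_i$ decrease to those of $H+\sum V_i$ as $m\to\infty$. So the left side converges as well.

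\bigskip
$\bullet$ For matrices, everything rests on the next estimate.

\bigskip
{\bf Lemma 1} {\it Let $k\ge1$ and $\psi(x)=(L-x)_+^p$, with $p\ge k+1$ an integer. Then $K\mapsto\tr\psi(K)$ is of class $C^k$ on Hermitian matrices. For Hermitian $U_1,\dots,U_k$ of norm at most $1$,
\begin{equation}\label{der}
\Big|\,\partial_{t_1}\cdots\partial_{t_k}\tr\psi\Big(K+\sum t_iU_i\Big)\Big|_{t=0}\,\Big|\ \le\ \tr|\psi^{(k)}|(K).
\end{equation}}

\bigskip
We postpone its proof to section 3 and deduce (\ref{step1}). Let $\varphi=(-1)^NG^{(N)}$, which is a positive multiple of $(L-x)_+^3$. For $t\in\mathbb R^N$ and $x\in\mathbb R$, set
\[
K(t)=H+\sum t_iV_i,\qquad u(t)=\tr\,\Gamma\,G(K(t)),\qquad w(t,x)=\tr\varphi(K(t)+x).
\]
Conjugation by $\gamma_i$ changes the signs of $t_i$ and $\Gamma$. So $u$ is odd and $w$ is even in each $t_i$. In particular,
\[
u(1,\dots,1)=2^{-N}\int_{[-1,1]^N}\partial_{t_1}\cdots\partial_{t_N}u\,dt .
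\]
We apply Lemma 1 with $k=N$ on each of the two eigenspaces of $\Gamma$ and add the results. This gives $|\partial_{t_1}\cdots\partial_{t_N}u|\le w(t,0)$, and hence
\begin{equation}\label{uw}
|u(1,\dots,1)|\ \le\ 2^{-N}\int_{[-1,1]^N}w(t,0)\,dt .
\end{equation}

\bigskip
$\bullet$ It remains to remove the $V_i$ from $w$. By Lemma 1 with $k=2$ and $U_1=U_2=V_i$,
\[
\partial_{t_i}^2w\ \le\ \tr\varphi''(K(t)+x)\ =\ \partial_x^2w .
\]
Freeze the variables $t_j$ with $j\ne i$, and write $v(t_i,x)$ for the resulting function. It is $C^2$ and even in $t_i$. So d'Alembert's formula gives, for $t_i\geq 0$,
\[
v(t_i,x)=\frac{v(0,x+t_i)+v(0,x-t_i)}2-\frac12\int_0^{t_i}\!\!\int_{x-t_i+a}^{x+t_i-a}(\partial_x^2v-\partial_{t_i}^2v)(a,y)\,dy\,da .
\]
The integrand is non-negative, so we may discard the integral. Doing this for $i=1,\dots,N$ in turn, we find
\[
w(t,0)\ \le\ 2^{-N}\sum_{\epsilon\in\{\pm1\}^N}\tr\varphi\Big(H+\sum\epsilon_it_i\Big).
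\]
Finally, $\int_{[-1,1]^N}\varphi(x+\sum t_i)\,dt=\delta^NG(x)$. Together with (\ref{uw}), this proves (\ref{step1}).

\section{Proof of Lemma 1}

For a continuous function $\phi$, let $\la\phi\ra(a_1,\dots,a_k)$ be the mean of $\phi(\sum s_ia_i)$ over the simplex $s_i\ge0$, $\sum s_i=1$. By the Hermite-Genocchi formula, the divided difference of a $C^{k-1}$ function $h$ is
\begin{equation}\label{HG}
h[a_1,\dots,a_k]=\frac1{(k-1)!}\la h^{(k-1)}\ra(a_1,\dots,a_k).
\end{equation}
For a Hermitian matrix $A$ with spectral decomposition $\sum a_jP_j$, define
\[
T_\phi(A;U_1,\dots,U_k)=\sum_{j_1,\dots,j_k}\la\phi\ra(a_{j_1},\dots,a_{j_k})\,\tr(P_{j_1}U_1P_{j_2}U_2\cdots P_{j_k}U_k).
\]
The derivatives in Lemma 1 are averages of such expressions, and the essential case is $\phi(x)=x_+$.

\bigskip
{\bf Lemma 2} {\it If $A$ is Hermitian and $U_1,\dots,U_k$ are any matrices of norm at most $1$, then}
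\[
|T_{x_+}(A;U_1,\dots,U_k)|\ \le\ \tr A_+ .
\]

\bigskip
{\it Proof of Lemma 1.} Suppose first that $\psi$ is a polynomial. For a contour enclosing the spectrum of $K$ and small $U$,
\[
\tr\psi(K+U)=\frac1{2\pi i}\oint\psi(\mu)\,\partial_\mu\log\det(\mu-K-U)\,d\mu .
\]
We expand the logarithm and integrate by parts. By (\ref{HG}), the term of degree $k$ in $U$ is
\[
\frac1{2\pi ik}\oint\psi'(\mu)\tr\big((\mu-K)^{-1}U\big)^k\,d\mu=\frac1{k!}\,T_{\psi^{(k)}}(K;U,\dots,U).
\]
Polarizing, we obtain
\begin{equation}\label{pol}
\partial_{t_1}\cdots\partial_{t_k}\tr\psi\Big(K+\sum t_iU_i\Big)\Big|_{t=0}
=\frac1{k!}\sum_{\pi\in S_k}T_{\psi^{(k)}}(K;U_{\pi(1)},\dots,U_{\pi(k)}).
\end{equation}
The right side is bounded by a constant, depending on $k$ and the size of the matrices, times the supremum of $|\psi^{(k)}|$ on $[-\|K\|,\|K\|]$. By polynomial approximation, $\tr\psi(K)$ is therefore $C^k$, and (\ref{pol}) holds, for every $\psi\in C^k$.

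Now let $\psi$ be as in Lemma 1. Then $(-1)^k\psi^{(k)}=|\psi^{(k)}|$ is an integral of the functions $(L'-x)_+$ against a positive measure in $L'$. We apply Lemma 2 to $A=L'-K$ and integrate in $L'$. This bounds each term of the sum in (\ref{pol}) by $\tr|\psi^{(k)}|(K)$. Q.E.D.

\bigskip
To prove Lemma 2, we exhibit $T_{x_+}$ as a Taylor coefficient of a holomorphic function whose real part is bounded below. The lower bound is provided by the next lemma. Its first assertion is the inertia theorem of \cite{OS}, and its proof ends with an instance of the trace minimization principle of \cite{KV}. We include the short arguments for both.

\bigskip
{\bf Lemma 3} {\it Let $A$ be Hermitian and invertible, let $\|U\|\le1$, and set $Y(z)=(1-zU)^{-1}A$ for $|z|<1$. Then $Y(z)$ has no purely imaginary eigenvalue. The sum $\Phi(z)$ of its eigenvalues in the right half-plane is holomorphic in $z$, and}
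\[
2\operatorname{Re}\Phi(z)\ \ge\ \tr A_+=\Phi(0).
\]

\bigskip
{\it Proof of Lemma 3.} With $Z=(1-zU)^{-1}$, we have $Z+Z^*-1=Z^*(1-|z|^2U^*U)Z\ge0$. Hence
\begin{equation}\label{lyap}
AY+Y^*A=A(Z+Z^*)A\ \ge\ A^2>0 .
\end{equation}
If $Yv=\mu v$ with $v\ne0$, then $2(\operatorname{Re}\mu)\la Av,v\ra>0$, so $\operatorname{Re}\mu\ne0$. It follows that $\Phi$ is holomorphic. It also follows that the spectral subspace $X$ of $Y(z)$ for the right half-plane has constant dimension $q$. Taking $z=0$, we see that $q=\rk A_+$.

For $v\in X$ we have $e^{-aY}v\to0$ as $a\to\infty$. Therefore
\[
\la Av,v\ra=\int_0^\infty\big\la(AY+Y^*A)e^{-aY}v,\,e^{-aY}v\big\ra\,da ,
\]
and $\la A\cdot,\cdot\ra$ is an inner product on $X$. Let $v_1,\dots,v_q$ be an orthonormal basis for it. Then $\Phi(z)=\sum\la AYv_j,v_j\ra$, and (\ref{lyap}) gives
\[
2\operatorname{Re}\Phi(z)\ \ge\ \sum|Av_j|^2\ \ge\ \sum|A_+v_j|^2=\tr(A_+WW^*).
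\]
Here $W$ is the map from $\mathbb C^q$ to the range of $A_+$ which sends the $j$-th basis vector to $A_+^{1/2}v_j$. Since $A_+\ge A$, we have $W^*W\ge1$. The source and target of $W$ have the same dimension, so also $WW^*\ge1$ on the range of $A_+$. Thus $\tr(A_+WW^*)\ge\tr A_+$. Q.E.D.

\bigskip
{\it Proof of Lemma 2.} Replacing $A$ by $A+\epsilon$ and letting $\epsilon\to0$, we may assume that $A$ is invertible.

We may also assume that the $U_i$ are all equal. To see this, let $\hat A$ be the direct sum of $k$ copies of $A$. Let $\hat U$ have the block $U_i$ in position $(i,i+1)$, with indices modulo $k$, and zeros elsewhere. Then $\|\hat U\|\le1$ and $\tr\hat A_+=k\tr A_+$. Since $\la x_+\ra$ is a symmetric function,
\[
T_{x_+}(\hat A;\hat U,\dots,\hat U)=k\,T_{x_+}(A;U_1,\dots,U_k).
\]

So let $U_i=U$ for all $i$, and let $\Phi$ be as in Lemma 3. Take a contour in the right half-plane which encloses the positive eigenvalues of $A$. For small $z$,
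\[
\Phi(z)=\frac1{2\pi i}\oint\mu\,\partial_\mu\log\det(\mu-A-z\mu U)\,d\mu .
\]
Expanding and integrating by parts as before, we find that the coefficient of $z^k$ is
\[
\frac1{2\pi ik}\oint\mu^k\tr\big((\mu-A)^{-1}U\big)^k\,d\mu
=\frac1k\sum(x_+^k)[a_{j_1},\dots,a_{j_k}]\,\tr(P_{j_1}U\cdots P_{j_k}U).
\]
By (\ref{HG}), this equals $T_{x_+}(A;U,\dots,U)$.

By Lemma 3, the function $\Phi-\frac12\tr A_+$ has non-negative real part on the unit disc, and its value at $0$ is $\frac12\tr A_+$. Carath\'eodory's inequality bounds each higher Taylor coefficient of such a function by twice its value at $0$. This proves Lemma 2, and with it Step 1. Q.E.D.

\section{The Harmonic Oscillator on the Cone}

We turn to Step 2. Set $N=n+1$. Let $C=(0,\infty)\times M$, with the metric $dr^2+r^2g$, and define
\[
F=(F_1,\dots,F_N)=rf:\ C\to\mathbb R^N .
\]
Then $|F|=r$. Since $f$ is $1$-Lipschitz,
\begin{equation}\label{lip}
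|dF_i|^2=f_i^2+|df_i|_g^2\ \le\ f_i^2+(1-f_i^2)=1 .
\end{equation}

Let $\Sigma$ be the spinor bundle of $C$ twisted by $E$. Its rank is $\sigma=2^{\lfloor N/2\rfloor}\rk E$. Clifford multiplication $c(\theta)$ is skew-adjoint, with $c(\theta)^2=-|\theta|^2$. Radial parallel transport and multiplication by $r^{n/2}$ identify $L^2(C,\Sigma)$ with $L^2((0,\infty);L^2(M,\Sigma))$. The Dirac operator of $C$ then takes the standard form (see \cite{Ch})
\begin{equation}\label{cone}
J\Big(\partial_r+\frac Br\Big),\qquad J=c(dr),\qquad JB=-BJ .
\end{equation}
If $n$ is even, then $B$ is equivalent to $D$, and $iJ$ is, up to a fixed sign, the chirality operator of $M$. If $n$ is odd, then $B$ is equivalent to $D\oplus(-D)$. In that case the splitting is given by the chirality operator $\tau$ of $C$, which anticommutes with $J$.

\bigskip
$\bullet$ We first choose a boundary condition at the tip. For this we need a subspace ${\cal L}_0$ of $\ker B$ such that $\ker B={\cal L}_0\oplus J{\cal L}_0$ orthogonally.

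If $n$ is odd, we take ${\cal L}_0=\ker B\cap\ker(\tau-1)$. If $n$ is even, such a subspace exists when the two eigenspaces of $J$ in $\ker B$ have the same dimension: it is spanned by the sums of corresponding vectors in orthonormal bases of the two. This condition says that the chiral Dirac operator of $M$ has index zero, and we may assume that it holds. Otherwise we replace $M$ by its disjoint union with an oppositely oriented copy, on which we compose $f$ with a reflection. This cancels the index and doubles both sides of (\ref{riesz}).

Let ${\cal L}$ be the sum of ${\cal L}_0$ and the positive spectral subspace of $B$. Then $L^2(M,\Sigma)={\cal L}\oplus J{\cal L}$. Choose an orthonormal basis $\phi_a$ of ${\cal L}$ with $B\phi_a=\mu_a\phi_a$. When $n$ is odd, we take the $\phi_a$ to be eigenvectors of $\tau$ as well. For any function $h\ge0$,
\begin{equation}\label{mult}
\sum_ah(\mu_a)=\frac{\sigma}{2\rho}\sum_jh(|\lambda_j|).
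\end{equation}
On sections $u(r)\phi_a+v(r)J\phi_a$, the operator (\ref{cone}) acts by
\[
\begin{pmatrix}0&T_a^*\\T_a&0\end{pmatrix},\qquad T_a=\partial_r+\frac{\mu_a}r .
\]
We take $T_a$ to be the closure from $C_c^\infty(0,\infty)$, and $T_a^*$ its Hilbert space adjoint. The direct sum of these blocks is a self-adjoint extension $D_C$ of the Dirac operator on $C_c^\infty(C,\Sigma)$. Let
\[
H=D_C^2+r^2,\qquad\text{with form domain}\qquad{\cal W}=\dom D_C\cap\dom r .
\]

\bigskip
{\bf Lemma 4} {\it The operator $H$ has compact resolvent. Its eigenvalues are the numbers $2\mu_a+2k+1$, for all $a$ and all integers $k\ge0$.}

\bigskip
{\it Proof of Lemma 4.} Fix $a$ and write $\mu=\mu_a\ge0$. Consider the functions $r^{\mu+1}p(r^2)e^{-r^2/2}$ and $r^\mu p(r^2)e^{-r^2/2}$, with $p$ a polynomial. Those of the first kind are $O(r)$ at $0$, so a cutoff argument shows that they lie in $\dom T_a$. They are mapped by $T_a$ to functions of the second kind. Those of the second kind lie in $\dom T_a^*$ and are mapped to functions of the first kind.

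On these two spaces, $H$ acts as $-\partial_r^2+\mu(\mu\pm1)r^{-2}+r^2$. In terms of Laguerre polynomials, we obtain the eigenfunctions
\[
r^{\mu+1}L_k^{(\mu+1/2)}(r^2)\,e^{-r^2/2},\qquad r^{\mu}L_k^{(\mu-1/2)}(r^2)\,e^{-r^2/2},
\]
with eigenvalues $4k+2\mu+3$ and $4k+2\mu+1$. Each family is complete in $L^2(0,\infty)$, and $\mu_a\to\infty$. Q.E.D.

\bigskip
$\bullet$ Next we deform $D_C$ by $F$. Let $\gamma_0,\dots,\gamma_N$ be anticommuting self-adjoint involutions on a space $\mathbb S$ of dimension $2^{\lceil N/2\rceil}$. Note that
\begin{equation}\label{dim}
\sigma\dim\mathbb S=2^N\rk E .
\end{equation}
On sections of $\Sigma\otimes\mathbb S$, define
\[
Q=D_C\otimes\gamma_0+\sum_{i=1}^NF_i\otimes\gamma_i,\qquad V_i=c(dF_i)\otimes\gamma_0\gamma_i .
\]
The $V_i$ are self-adjoint, and $\|V_i\|\le1$ by (\ref{lip}).

For an oriented orthonormal coframe $\theta_1,\dots,\theta_N$, the endomorphisms $c(\theta_i)\otimes\gamma_0\gamma_i$ are commuting self-adjoint involutions. Their product $\Gamma$ is independent of the coframe. It anticommutes with each $c(\theta)\otimes\gamma_0$, and with $1\otimes\gamma_i$ for $i\ge1$. Moreover, $\Gamma$ is a constant matrix on $\mathbb S$ tensored with the identity if $n$ is even, and with $\tau$ if $n$ is odd. So it preserves the domain of $D_C\otimes\gamma_0$. Thus $\Gamma$ anticommutes with $Q$ and commutes with $H\otimes 1$, and the relations (\ref{sym}) hold.

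\bigskip
{\bf Lemma 5} {\it The operator $Q$ is self-adjoint on ${\cal W}\otimes\mathbb S$, and $Q^2=H\otimes1+\sum V_i$.}

\bigskip
{\it Proof of Lemma 5.} Let $h$ be a smooth function on $C$, with $h$ and $dh$ bounded and $h=O(r)$ at the tip. We claim that $h$ preserves $\dom D_C$, with $[D_C,h]=c(dh)$.

Let $\chi_\epsilon(r)$ vanish for $r<\epsilon$ and equal $1$ for $r>2\epsilon$, with $|d\chi_\epsilon|\le2/\epsilon$. For $\psi\in\dom D_C$, the section $\chi_\epsilon h\psi$ lies in the graph closure of $C_c^\infty$, by ellipticity and a cutoff at infinity. The function $|h|\,|d\chi_\epsilon|$ is uniformly bounded and supported in $\{r\le2\epsilon\}$. So $\chi_\epsilon h\psi\to h\psi$ in the graph norm, which proves the claim. The claim extends at once to $h$ plus a constant.

Consequently, if $\psi\in{\cal W}\otimes\mathbb S$ vanishes for large $r$, then $F_i\psi$ lies in the domain of $D_C$, and
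\begin{equation}\label{form}
\|Q\psi\|^2=\|D_C\psi\|^2+\|r\psi\|^2+\sum\la V_i\psi,\psi\ra .
\end{equation}
Such sections are dense in ${\cal W}\otimes\mathbb S$. So (\ref{form}) holds on all of this space, and $Q$ is closed and symmetric there.

Suppose that $Q^*\psi=\pm i\psi$. Let $\eta(r)$ have bounded support and equal $1$ for $r\le b$, with $|d\eta|\le1/b$. Testing against $\eta\psi'$, for $\psi'$ in the domain of $D_C$, shows that $\eta\psi$ lies in the domain of $D_C^*=D_C$. Hence
\[
0=\operatorname{Im}\la Q\eta\psi,\eta\psi\ra=\pm\|\eta\psi\|^2+O(1/b),
\]
and $\psi=0$ on letting $b\to\infty$. So $Q$ is self-adjoint, and the formula for $Q^2$ follows from (\ref{form}). Q.E.D.

\bigskip
In particular $Q$ has compact resolvent. Let $\ind Q$ be the trace of $\Gamma$ on $\ker Q$.

\bigskip
{\bf Lemma 6} {\it We have $|\ind Q|=|d|\,\rk E$.}

\bigskip
{\it Proof of Lemma 6.} This is the localization argument of \cite{W}. Let $y\in S^n$ be a regular value of $f$. Then $F^{-1}(y)$ is a finite subset of $\{r=1\}$, and its local degrees add up to $\pm d$. Near each of its points, we use $x=F-y$ as coordinates.

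We make three deformations. We replace $F$ by $\omega(F-y)$, with $\omega\ge1$. In small balls around the points of $F^{-1}(y)$, we deform the metric to $|dx|^2$. In the same balls, we deform the connection on $E$ to a trivial one. After the usual unitary identification of the spinor bundles, this is a norm-continuous family of odd operators from ${\cal W}\otimes\mathbb S$ to $L^2$. Each is self-adjoint with compact resolvent, by the proof of Lemma 5. So the index is unchanged. Call the resulting operator $Q_\omega$.

In each ball,
\[
Q_\omega^2=-\sum\partial_{x_i}^2+\omega^2|x|^2+\omega\sum\epsilon_i,\qquad\epsilon_i=c(dx_i)\otimes\gamma_0\gamma_i ,
\]
and $\Gamma$ equals $\epsilon_1\cdots\epsilon_N$ times the local degree. The $\gamma_i$ permute the joint eigenspaces of the $\epsilon_i$ transitively. By (\ref{dim}), each joint eigenspace therefore has dimension $\rk E$. On $\mathbb R^N$, the kernel of the displayed operator consists of $e^{-\omega|x|^2/2}$ times the vectors with all $\epsilon_i=-1$. Its other eigenvalues are at least $2\omega$.

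Choose a partition of unity $\chi_0^2+\sum_{l\geq 1}\chi_l^2=1$, independent of $\omega$, with each $\chi_l$, $l\ge1$, supported in one of the balls and equal to $1$ near its center. Then
\[
\|Q_\omega\psi\|^2=\sum_{l\ge0}\|Q_\omega\chi_l\psi\|^2+O(\|\psi\|^2),\qquad
\|Q_\omega\chi_0\psi\|^2\ge(c_1\omega^2-c_2\omega)\|\chi_0\psi\|^2,
\]
with $c_1>0$. Now apply the min-max principle on each eigenspace of $\Gamma$, with the truncated Gaussians as test sections. For large $\omega$, the number of eigenvalues of $Q_\omega^2$ below $\omega$ equals the total dimension of the model kernels of that parity. Non-zero eigenvalues occur equally often with both parities. So the index is $(-1)^N\rk E$ times the sum of the local degrees. Q.E.D.

\section{Proofs of the Main Theorems}

{\it Proof of Theorem \ref{main}.} Let $G(x)=(L-x)_+^{N+3}$. The non-zero eigenvalues of $Q^2$ cancel in the supertrace, so $\Tr\Gamma\,G(Q^2)=G(0)\ind Q$. By Lemmas 4 and 5, we may apply (\ref{step1}) to $H\otimes1$ and the $V_i$. Using Lemma 6 and (\ref{dim}), we obtain
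\begin{equation}\label{osc}
\Tr\,(\delta^NG)(H)\ \ge\ \sigma\,|d|\,G(0).
\end{equation}
By Lemma 4, the left side is a telescoping sum:
\[
\Tr\,(\delta^NG)(H)=\sum_a\sum_{k\ge0}\delta^{n+1}G(2\mu_a+2k+1)=\sum_a\delta^nG(2\mu_a).
\]
Now take $L=2\Lambda-n$. Then
\[
\delta^nG(2\mu)=2^{n+4}R(\Lambda-\mu),\qquad G(0)=2^{n+4}\Big(\Lambda-\frac n2\Big)_+^{n+4}.
\]
In view of (\ref{mult}), the inequality (\ref{osc}) is exactly (\ref{riesz}).

Multiply (\ref{riesz}) by $s^{n+5}e^{-s\Lambda}/(n+4)!$ and integrate in $\Lambda$. The result is
\[
(1-e^{-s})^n\Tr e^{-s|D|}\ \ge\ 2\rho\,|d|\,e^{-sn/2},
\]
which is (\ref{poisson}). For the trivial bundle over $S^n$, equality holds here, because $\sum_k\binom{k+n-1}ke^{-sk}=(1-e^{-s})^{-n}$.

\medskip
Suppose, in general, that (\ref{poisson}) is an equality for one value of $s$. The two sides of (\ref{riesz}) are continuous in $\Lambda$, so they must then agree for all $\Lambda$. In particular, (\ref{riesz}) is an equality on the sphere. It follows also that (\ref{poisson}) is an equality for all $s$. Hence the spectrum of $|D|$ consists of $|d|\rk E$ copies of the untwisted spectrum of $S^n$. By Weyl's law, $\vol M=|d|\vol S^n$. But
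\[
|d|\vol S^n\ \le\ \int_M|\det df|\ \le\ \vol M ,
\]
and all the singular values of $df$ are at most $1$. So $f$ is a local isometry. If $n\ge2$ and $M$ is connected, it is an isometry.

To see that $E$ is flat, let $\Omega$ be its curvature. We compare the coefficients of $t^{2-n/2}$ in $\Tr e^{-tD^2}$ for $E$ and for the trivial bundle of the same rank. By the standard formula \cite{Gi}, their difference is $(4\pi)^{-n/2}$ times
\[
\int_M\tr\Big(\frac12\Big(\sum_{i<j}c(\theta_i)c(\theta_j)\Omega_{ij}\Big)^2+\frac1{12}\sum_{i,j}\Omega_{ij}^2\Big)
=\frac{2^{\lfloor n/2\rfloor}}3\int_M\sum_{i<j}|\Omega_{ij}|^2 .
\]
The spectra agree, so $\Omega=0$. Conversely, a flat bundle over $S^n$ is trivial for $n\ge2$. Q.E.D.

\bigskip
{\it Proof of Theorem \ref{scalar}.} Take $E$ to be the trivial line bundle. By the Lichnerowicz formula and Kato's inequality, $D^2$ is bounded below by the bottom of the spectrum of $\Delta+\frac14\Sc$. This is at least $\frac{n-1}4\ge\frac14$. So $\ker B=0$, no doubling is needed in section 4, and all $\mu_a\ge\frac12$.

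The eigenfunctions in Lemma 4 are then $O(r^{1/2})$ at $0$. They can be approximated in the form norm by compactly supported sections, using logarithmic cutoffs. Therefore $H$ is the Friedrichs extension of
\[
\nabla^*\nabla+\frac{\Sc-n(n-1)}{4r^2}+r^2
\]
on $C$. Let $H^0$ be the Friedrichs extension of the same expression acting on functions. After multiplication by $r^{n/2}$, it becomes $-\partial_r^2+(P-\frac14)r^{-2}+r^2$. Its eigenvalues are $4k+2+2\alpha$, where $k\ge0$ and $\alpha$ runs over the eigenvalues of $\sqrt P$. Hence
\[
\Tr e^{-tH^0}=\frac{\Tr e^{-2t\sqrt P}}{2\sinh2t}.
\]
On $(\epsilon,1/\epsilon)\times M$ with Dirichlet conditions, semigroup domination \cite{HSU} bounds the heat trace on $\Sigma$ by $\sigma$ times the scalar heat trace. As $\epsilon\to0$, the Dirichlet eigenvalues decrease to those of the Friedrichs extensions. So $\Tr e^{-tH}\le\sigma\Tr e^{-tH^0}$.

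On the other hand, multiplying (\ref{osc}) by $e^{-tL}$ and integrating in $L$ gives
\begin{equation}\label{exp}
\Tr e^{-tH}\ \ge\ \sigma\,|d|\,(2\sinh t)^{-N}.
\end{equation}
Combining these with $s=2t$, we obtain (\ref{sc}). For $S^n$, the operator $H^0$ is the harmonic oscillator on $\mathbb R^N$, whose heat trace is $(2\sinh t)^{-N}$. So equality holds. Q.E.D.

\bigskip
{\it Proof of Theorem \ref{torus}.} The lift $F:\hat M\to\mathbb R^n$ of $f$ is proper and $1$-Lipschitz, and has degree $d$. We repeat section 4 with $\hat M$ in place of $C$, with $N=n$ and $\sigma=\rho$, and with $H=D^2+|F|^2$. Since $\hat M$ is complete, there is no boundary condition to choose. Since $F$ is proper, $H$ has compact resolvent. The proofs of Lemmas 5 and 6 apply with $|F|$ in place of $r$ and any regular value $y$ of $F$, and they yield (\ref{exp}).

Replacing $g$ by $\omega g$ and $F$ by $\sqrt\omega\,F$, and using the Golden-Thompson inequality, we find
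\[
\frac{\rho\,|d|}{(2\sinh\omega t)^n}\ \le\ \Tr e^{-t(D^2+\omega^2|F|^2)}\ \le\ \int_{\hat M}k_t\,e^{-t\omega^2|F|^2}.
\]
As $\omega\to0$, the sum of $e^{-t\omega^2|F|^2}$ over an orbit of the lattice is asymptotic to $(\pi/t\omega^2)^{n/2}/\vol T$, uniformly in the orbit. Multiplying by $\omega^n$ and passing to the limit gives (\ref{tor}). Q.E.D.

\end{document}
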